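\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\cZ{{\mathcal Z}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Repeated patterns of characters]{Repeated patterns of multiplicative characters beyond the Weil bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a nontrivial multiplicative character modulo a prime $q$, with kernel of order $d$, and let $\cA$ be any set of $N\ge C\log d$ residues. The pattern of a residue $x$ is the vector $(\chi(x+a))_{a\in\cA}$, taken up to a scalar. For $m\ge C(\log d)^4$, we show that the patterns which occur at least $m$ times account together for only
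$$
O\left(\frac{d(\log d)^6}{mN}\right)
$$
residues. The Weil bound gives $q^{1+o(1)}/m$ however large $N$ is, and the factor $1/N$ cannot be gained in fields of square order. The proof is elementary. A large class of residues with one pattern yields a polynomial relation, which we iterate until it contradicts a count of symmetric polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a nontrivial multiplicative character modulo a prime $q$. For each fixed integer $r\ge 2$, the bound of Burgess~\cite{Bur1,Bur2} states that
\begin{equation}
\label{eq:Burg}
\sum_{X<n\le X+H}\chi(n)=O\left(H^{1-1/r}q^{(r+1)/4r^2}\log q\right).
\end{equation}
Kerr, Shparlinski and Yau~\cite{KSY} have lowered the last factor to $(\log q)^{1/4r}$. It has been lowered again in~\cite{BMT}, and Kerr, Punch and Trudgian~\cite{KPT} have obtained a bound with no logarithm. For $X=0$, the zero-free half-plane announced in~\cite{OAI} gives cancellation for $H\ge q^{\varepsilon}$, see the closing remarks of~\cite{KPT}.

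The proof of~\eqref{eq:Burg} and those of its refinements rely on the Weil bound, which is used to show that only about $q^{1/2}$ residues $x$ can have the same unusual behaviour of $\chi(x+a)$ on a given set of shifts $a$. Here we study the simplest question of this kind, in which the values of $\chi$ agree exactly, and we go beyond the Weil bound.

Given $\cA\subseteq\F_q$ with $|\cA|=N$, we call $x,x'\in\F_q\setminus(-\cA)$ \emph{equivalent} if
$$
\chi(x+a)\overline\chi(x'+a)\quad\text{does not depend on } a\in\cA.
$$
Let $T_\chi(\cA,m)$ be the number of $x$ whose equivalence class has at least $m$ elements. If $N\ge 2+\log_2 q$, then orthogonality and the Weil bound, applied to $1+\lceil\log_2 q\rceil$ of the shifts, give
\begin{equation}
\label{eq:Weil}
\sum_{\cC}|\cC|^2=O\left(q(\log q)^2\right),\qquad
T_\chi(\cA,m)=O\left(\frac{q(\log q)^2}{m}\right),
\end{equation}
where $\cC$ runs through the classes. Further shifts bring no gain, and there is a reason for this. The Weil bound holds in every finite field, while the quadratic character of a field of square order $q$ is trivial on the nonzero elements of the subfield of order $q^{1/2}$. Taking half of this subfield as $\cA$, we get a class of about $q^{1/2}/2$ elements. Thus in such fields~\eqref{eq:Weil} is sharp up to the logarithms.

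Over prime fields, the size $m$ of a single class has been studied by the method of Stepanov~\cite{Step}. Let $d$ be the order of the kernel of $\chi$. For small $d$, Shkredov and Vyugin~\cite{ShVy} have obtained bounds for intersections of shifts of the kernel which approach $d^{1/2}$ as the number of shifts grows; see~\cite{BGKS} for algorithmic applications. Hanson and Petridis~\cite{HaPe} have shown that $mN\le d$ if there are $m$ residues $x$ with $\chi(x+a)=1$ for all $a\in\cA$. Very recently, the bound $O(q^{2/5})$ for cliques of Paley graphs, and a nontrivial bound for double character sums over two sets of at least $Cq^{2/5}$ elements, have been given in~\cite{Pal}.

We improve the second bound in~\eqref{eq:Weil} by a factor $N$, up to logarithms, and replace $q$ by $d$. The result holds for every set of at least $C\log d$ shifts. It also bounds the total size of all large classes together, which does not follow from a bound on each class separately.

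We do not improve~\eqref{eq:Burg}. With $N$ shifts, the argument of Burgess loses a factor $N$ in the number of exceptional residues it produces, whereas for one class we gain only $N^{1/2}$. Moreover, our method needs exact agreement of patterns and does not detect a small bias.

We borrow from~\cite{HaPe} the device of raising the exponent $d$ slightly and then interpolating. Lemma~\ref{lem:wronsk} is a standard Wronskian argument, of the kind used by Guruswami and Kopparty~\cite{GuKo}. The main step is the inclusion of Lemma~\ref{lem:reduce}. After a small adjustment, the one space in it of dimension comparable with $d$ appears on both sides. We can therefore iterate the inclusion $O(\log d)$ times and pay for this dimension only once.

\section{Main result}

All implied constants in the symbols `$O$' and `$\ll$' are absolute.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\chi$ be a nontrivial multiplicative character modulo a prime $q$, with kernel of order $d\ge 2$. For any set $\cA\subseteq\F_q$ and any integer $m$ with
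$$
|\cA|\ge C\log d\qquad\text{and}\qquad m\ge C(\log d)^4,
$$
we have
$$
T_\chi(\cA,m)\ll\frac{d(\log d)^6}{m|\cA|}.
$$
\end{theorem}

In particular, we improve the contribution of the large classes to the first bound in~\eqref{eq:Weil}.

\begin{cor}
\label{cor:moment}
For $\chi$ and $\cA$ as in Theorem~\ref{thm:main}, we have
$$
\sum_{|\cC|\ge C(\log d)^4}|\cC|^2\ll\frac{d(\log d)^7}{|\cA|},
$$
and every class satisfies
$$
|\cC|\ll (d/|\cA|)^{1/2}(\log d)^3+(\log d)^4.
$$
\end{cor}

The Weil bound gives cancellation in double character sums when $|\cA|\ge q^\varepsilon$ and $|\cB|\ge q^{1/2+\varepsilon}$, see~\cite{Kar}. Below this range we obtain a weak saving.

\begin{cor}
\label{cor:double}
There is an absolute constant $C_1$ such that for any odd prime $q$, any sets $\cA,\cB\subseteq\F_q$ with $|\cB|\ge C_1(\log q)^4$ and any integer $K$ with
$$
C_1\left(q|\cB|^{-2}(\log q)^6+\log q\right)\le K\le|\cA|,
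$$
we have
$$
\left|\sum_{a\in\cA}\sum_{b\in\cB}\left(\frac{a+b}{q}\right)\right|\le\left(1-\frac1{2K}\right)|\cA||\cB|.
$$
\end{cor}

\section{Preliminary results}

We write $\F=\F_q$, and begin with a zero estimate.

\begin{lemma}
\label{lem:wronsk}
Let $k,\ell,M$ be nonnegative integers and let $\cZ\subseteq\F$, where $\ell<q$, $M>k$, $|\cZ|>k$ and
$$
(|\cZ|-k)(M-k)>(k+1)\ell.
$$
Suppose that $Q\in\F[x,z]$ has degree at most $\ell$ in $x$ and at most $k$ in $z$, and that $(x-a)^M$ divides $Q(x,a)$ for each $a\in\cZ$. Then $Q=0$.
\end{lemma}

\begin{proof}
If $Q\ne0$, we can write
$$
Q(x,z)=\sum_{i=1}^w\varphi_i(x)\psi_i(z),\qquad 1\le w\le k+1,
$$
with nonzero $\psi_i$ of degree at most $k$ and nonzero $\varphi_i$ of distinct degrees not exceeding $\ell$. These degrees are distinct modulo $q$. Hence the Wronskian $W$ of $\varphi_1,\ldots,\varphi_w$ is nonzero, as its leading coefficient is a nonzero multiple of the Vandermonde determinant of the degrees. Also $\deg W\le(k+1)\ell$.

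We have $\psi_1(a)\ne0$ for at least $|\cZ|-k$ elements $a\in\cZ$. For such $a$, replacing $\varphi_1$ by $Q(x,a)/\psi_1(a)$ leaves $W$ unchanged, so $(x-a)^{M-k}$ divides $W$. This contradicts the bound on $\deg W$.
\end{proof}

The product of two subspaces of a commutative $\F$-algebra means the span of the products of their elements, and the zeroth power of a subspace is $\F$. Given integers $u>r\ge2$, we work in the polynomial ring
$$
\Lambda=\F[x_1,\ldots,x_r,z_1,\ldots,z_u]
$$
and define $f,g,h\in\Lambda[y]$ by
$$
f(y)=\prod_{i=1}^r(y+x_i),\qquad
g(y)=\prod_{i=1}^u(y+z_i),\qquad
h(y)=\sum_{i=1}^r\frac{g(y)}{y+z_i}.
$$
Note that the last sum stops at $r$ rather than at $u$. Derivatives of these polynomials are always taken with respect to $y$.

Let $\cF_e$, $\cG$ and $\cH$ be the subspaces of $\Lambda$ spanned by the coefficients of $f^e$, $g$ and $h$, respectively. Let $\cP_\ell$ be the space of polynomials in $x_1,\ldots,x_r$ of degree at most $\ell$ in each variable. The space $\cG$ is spanned by $1$ and the elementary symmetric polynomials in $z_1,\ldots,z_u$, which are algebraically independent. Thus
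\begin{equation}
\label{eq:dims}
\dim\cF_e\le re+1,\qquad
\dim\cG^j=\binom{u+j}{j},\qquad
\dim\cH^j\le\binom{u+j}{j}.
\end{equation}

Let $\Delta=\prod_{i=1}^rf'(-x_i)$, which is a nonzero element of $\cP_{2r-2}$.

\begin{lemma}
\label{lem:raise}
For nonnegative integers $e$ and $J$ with $e+J<q$, we have
$$
\Delta^J\cF_e\subseteq\cP_{(2r-2)J}\,\cF_{e+J}.
$$
\end{lemma}

\begin{proof}
It suffices to treat $J=1$. Since $\Delta$ is the resultant of $f$ and $f'$, we have $\Delta=\alpha f+\beta f'$. Here the coefficients of $\alpha,\beta\in\Lambda[y]$ are, up to sign, minors of order $2r-2$ of the Sylvester matrix, so they lie in $\cP_{2r-2}$. The result follows from the identity
$$
\Delta f^e=\alpha f^{e+1}+(e+1)^{-1}\beta\,(f^{e+1})'.\qedhere
$$
\end{proof}

\begin{lemma}
\label{lem:symm}
For every integer $j\ge0$, we have
$$
\dim\cG^j\cH^r\ge\binom ur\binom{u+j}{j}.
$$
\end{lemma}

\begin{proof}
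Put $\K=\F(z_1,\ldots,z_u)$ and $D=\binom ur$. For each $r$-element set $S\subseteq\{1,\ldots,u\}$, choose a permutation $\sigma_S$ of $z_1,\ldots,z_u$ which maps $\{z_1,\ldots,z_r\}$ onto $\{z_i:i\in S\}$. Consider the ring homomorphism
$$
\sigma:\K\to\K^D,\qquad \sigma(\varphi)=(\sigma_S\varphi)_S.
$$
For any $\xi\in\K$, the $\K$-span of $\sigma(\cH)$ contains the vector whose $S$-coordinate is the value at $y=\xi$ of the polynomial $\sum_{i\in S}g(y)/(y+z_i)$. For $\xi=-z_\nu$, this coordinate equals $g'(-z_\nu)\ne0$ if $\nu\in S$, and vanishes otherwise. Multiplying these vectors over $\nu\in S_0$, where $|S_0|=r$, we get a nonzero vector supported on the single coordinate $S_0$. Hence $\sigma(\cH^r)$ spans $\K^D$ over $\K$.

Choose $\varphi_1,\ldots,\varphi_D\in\cH^r$ whose images form a basis of $\K^D$. Symmetric polynomials are fixed by every $\sigma_S$, so the $\varphi_i$ are linearly independent over the ring of symmetric polynomials. Therefore the sum $\cG^j\varphi_1+\cdots+\cG^j\varphi_D$ is direct.
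\end{proof}

\section{Relations arising from large classes}
\label{sec:rel}

Let $\chi$, $d$, $\cA$ and $m$ be as in Theorem~\ref{thm:main}, and let $\cB$ be the union of the classes with at least $m$ elements. We fix an integer $M\ge1$ with
\begin{equation}
\label{eq:Mcond}
rM+u<m,
\end{equation}
and put $E=d+M$. Consider the ring
$$
R=\prod_{a\in\cA}\F[x]/(x-a)^M,
$$
and let $z\in R$ be the element whose component at each $a$ is the constant $a$. We define
$$
\cR=R^{\otimes r}[z_{r+1},\ldots,z_u].
$$
Let $\pi:\Lambda\to\cR$ be the homomorphism which for $i\le r$ sends $x_i$ and $z_i$ to the elements $x$ and $z$ of the $i$th factor, and which fixes $z_{r+1},\ldots,z_u$.

Throughout this section, elements and subspaces of $\Lambda$ stand for their images under $\pi$. In particular, $(x_i-z_i)^M=0$ for $i\le r$.

\begin{lemma}
\label{lem:diff}
For each $b\in\cB$, we have $f(b)^Eh(b)\in\cF_E\,\cG$ in $\cR$.
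\end{lemma}

\begin{proof}
Put $F(y)=\prod_{i=1}^r(y+z_i)$. By the binomial theorem,
\begin{equation}
\label{eq:factor}
f^Eg=F^d\Phi
\end{equation}
in $\cR[y]$, where
$$
\Phi(y)=g(y)\prod_{i=1}^r\sum_{j=0}^{M-1}\binom Ej(x_i-z_i)^j(y+z_i)^{M-j}.
$$
Let $\cC$ be the class of $b$. By~\eqref{eq:Mcond} we have $\deg\Phi<|\cC|$, so Lagrange interpolation gives $\gamma_c\in\F$ with
$$
\Phi'(b)=\sum_{c\in\cC}\gamma_c\Phi(c).
$$
The map $t\mapsto t^d$ on $\F^*$ has the same kernel as $\chi$. Hence for each $c\in\cC$ there is $\lambda_c\in\F$ such that $(b+a)^d=\lambda_c(c+a)^d$ for all $a\in\cA$. It follows that $F(b)^d=\lambda_c^rF(c)^d$ in $\cR$, and so by~\eqref{eq:factor},
\begin{equation}
\label{eq:lagr}
F(b)^d\Phi'(b)=\sum_{c\in\cC}\gamma_c\lambda_c^rf(c)^Eg(c)\in\cF_E\,\cG.
\end{equation}

We now differentiate~\eqref{eq:factor} at $y=b$. Since $gF'=hF$ and $F(b)$ is invertible in $\cR$, we obtain
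$$
(f^Eg)'(b)=F(b)^d\Phi'(b)+d\,f(b)^Eh(b).
$$
The left hand side lies in $\cF_E\,\cG$, and $d\ne0$ in $\F$. Thus the result follows from~\eqref{eq:lagr}.
\end{proof}

Next we combine the relations from all the large classes, and show that one factor $\cH$ in a sufficiently long product can be exchanged for $\cG$.

\begin{lemma}
\label{lem:reduce}
Let $J\ge u$ be an integer with $E+J<q$, and put
$$
s=\lfloor r(E+J)/q\rfloor+1.
$$
Suppose that $su\le q$, $|\cB|\ge u$ and
\begin{equation}
\label{eq:Jcond}
(|\cB|-u+1)(J-u+1)>ur(E+J).
\end{equation}
Then in $\cR$ we have
$$
\cF_{E+J}\,\cH^s\subseteq\cP_J\,\cF_E\,\cG\,\cH^{s-1}.
$$
\end{lemma}

\begin{proof}
Put $\cU=\cP_J\,\cF_E\,\cG$, and let $\Omega$ be any $\F$-linear form on $\cR$ which vanishes on $\cU$. Applying $\Omega$ to the coefficients, we define
$$
Q(y,Y)=\Omega\left(f(y)^{E+J}h(Y)\right)\in\F[y,Y].
$$
This polynomial has degree at most $r(E+J)$ in $y$ and at most $u-1$ in $Y$.

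Let $b\in\cB$. Each Taylor coefficient of $f(y)^{E+J}$ at $y=b$ of order less than $J$ is a linear combination of products
$$
\prod_{i=1}^r(b+x_i)^{E+J-j_i},\qquad 0\le j_i<J,
$$
and so lies in $f(b)^E\cP_J$. Hence Lemma~\ref{lem:diff} gives
\begin{equation}
\label{eq:zeros}
Q(y,b)\equiv0\pmod{(y-b)^J},\qquad b\in\cB.
\end{equation}

We claim that $Q(y,y^q)=0$. If $r(E+J)<q$, then~\eqref{eq:Jcond}, \eqref{eq:zeros} and Lemma~\ref{lem:wronsk} even give $Q=0$. Otherwise, we use the congruence
\begin{equation}
\label{eq:frob}
Q(y,y^q)\equiv Q(y,c)\pmod{(y-c)^q},\qquad c\in\F,
\end{equation}
which holds because $y^q-c=(y-c)^q$. It shows that $Q(y,y^q)$ has at least $|\cB|J$ zeros, counted with multiplicity, while its degree is at most
$$
r(E+J)+(u-1)q\le ur(E+J)<|\cB|J.
$$
This proves the claim.

By~\eqref{eq:frob}, we now see that $(y-c)^q$ divides $Q(y,c)$ for every $c\in\F$. Let $\cF(c)$ be the span of the Taylor coefficients of $f^{E+J}$ at $c$ of order less than $q$. Since $\Omega$ is arbitrary, we have shown that
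\begin{equation}
\label{eq:local}
\cF(c)h(c)\subseteq\cU,\qquad c\in\F.
\end{equation}

Let $c_1,\ldots,c_s\in\F$ be distinct. As $\deg f^{E+J}<sq$, Hermite interpolation gives
$$
\cF_{E+J}=\cF(c_1)+\cdots+\cF(c_s).
$$
Applying~\eqref{eq:local} to each summand, we derive
$$
\cF_{E+J}\,h(c_1)\cdots h(c_s)\subseteq\cU\cH^{s-1}.
$$
Finally, the values of $h$ at any $u$ points of $\F$ span $\cH$. Letting $c_1,\ldots,c_s$ run through $s$ disjoint sets of $u$ elements, which exist since $su\le q$, we complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put $N=|\cA|$ and $n=|\cB|=T_\chi(\cA,m)$. We may assume that $n>0$, and then $n\ge m$. We take $C$ sufficiently large; the implied constants below do not depend on it.

For distinct $a,a'\in\cA$, the injective map $x\mapsto(x+a)/(x+a')$ sends each class into one coset of the kernel of $\chi$. Hence every class has at most $d$ elements, and
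\begin{equation}
\label{eq:md}
C(\log d)^4\le m\le d<q/2.
\end{equation}

We choose
$$
r=\lceil10\log d\rceil,\qquad u=5^5r,\qquad k=u+r,
$$
and
$$
M=\left\lfloor\frac m{2r}\right\rfloor,\qquad
J=2u+\left\lceil\frac{8urd}n\right\rceil,\qquad
\ell=2r^2J.
$$
Using~\eqref{eq:md} and $n\ge m$, we see that~\eqref{eq:Mcond} holds and
\begin{equation}
\label{eq:sizes}
M,N,n\ge2k,\qquad M,J\le d/10,\qquad 2\ell<q,\qquad ru\le q.
\end{equation}
Thus $E+J\le6d/5<3q/5$. In particular, the integer $s$ of Lemma~\ref{lem:reduce} satisfies
\begin{equation}
\label{eq:s}
s-1\le3r/5,
\end{equation}
so $s\le r$ and $su\le q$. The left hand side of~\eqref{eq:Jcond} is at least $4urd$, so this condition holds as well.

Combining Lemmas~\ref{lem:raise} and~\ref{lem:reduce}, we obtain
$$
\pi\left(\Delta^J\cF_E\,\cH^s\right)\subseteq\pi\left(\cP_{2rJ}\,\cF_E\,\cG\,\cH^{s-1}\right).
$$
The same space $\cF_E$ appears on both sides, so we may use this inclusion $t=r-s+1$ times in succession. Since $t\le r$ and $1\in\cG$, this gives
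$$
\pi\left(\Delta^{tJ}\cF_E\,\cH^r\right)\subseteq\pi\left(\cP_\ell\,\cF_E\,\cG^r\,\cH^{s-1}\right).
$$
We fix $b\in\cB$, note that $f(b)^E\in\cF_E$, and multiply by $\cP_\ell\,\cG^u$ to derive
\begin{equation}
\label{eq:incl}
\pi(f(b))^E\,\pi\left(\Delta^{tJ}\cP_\ell\,\cG^u\,\cH^r\right)
\subseteq\pi\left(\cP_{2\ell}\,\cF_E\,\cG^{u+r}\,\cH^{s-1}\right).
\end{equation}

We claim that
\begin{equation}
\label{eq:claim}
(N-k)(M-k)\le2(k+1)\ell.
\end{equation}
Suppose not. Then by Lemma~\ref{lem:wronsk}, the elements $x^iz^j$ with $0\le i\le2\ell$ and $0\le j\le k$ are linearly independent in $R$. Taking tensor products, we see that $\pi$ is injective on polynomials of degree at most $2\ell$ in each $x_i$ and at most $k$ in each $z_i$. This applies to the space $\Delta^{tJ}\cP_\ell\,\cG^u\,\cH^r$. Furthermore, $\pi(f(b))$ is invertible since $b\notin-\cA$.

We now compare dimensions in~\eqref{eq:incl}, using Lemma~\ref{lem:symm} on the left and~\eqref{eq:dims} on the right. This yields
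$$
(\ell+1)^r\binom ur\binom{2u}u
\le(2\ell+1)^r(rE+1)\binom{2u+r}u\binom{u+s-1}{s-1}.
$$
Our choice of $r$ gives $rE+1\le2rd\le2^r$, and
$$
\binom{2u+r}u=\binom{2u}u\prod_{i=1}^r\frac{2u+i}{u+i}\le2^r\binom{2u}u.
$$
Therefore
\begin{equation}
\label{eq:binom}
5^{5r}=(u/r)^r\le\binom ur\le8^r\binom{u+s-1}{s-1}.
\end{equation}
For $j\ge1$ we have $\binom{u+j}j\le(e(1+u/j))^j$, and the right hand side increases with the real variable $j>0$. Hence~\eqref{eq:s} implies
$$
\binom{u+s-1}{s-1}\le\left(e\left(1+5^6/3\right)\right)^{3r/5}\le5^{18r/5}.
$$
Substituting this in~\eqref{eq:binom}, we obtain $5^{7/5}\le8$, which is false. This proves~\eqref{eq:claim}.

By~\eqref{eq:sizes} and~\eqref{eq:claim}, we have $NM\ll r^3J$. Recalling the choice of $M$, $J$ and $r$, we arrive at
$$
Nm\ll(\log d)^5+\frac{d(\log d)^6}n.
$$
Since $Nm\ge C^2(\log d)^5$, the first term can be discarded for sufficiently large $C$, and the result follows.

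\section{Proofs of Corollaries~\ref{cor:moment} and~\ref{cor:double}}

Let $m\ge C(\log d)^4$. By Theorem~\ref{thm:main},
$$
\sum_{m\le|\cC|<2m}|\cC|^2\le2m\,T_\chi(\cA,m)\ll\frac{d(\log d)^6}{|\cA|}.
$$
No class has more than $d$ elements, so summing over $O(\log d)$ dyadic ranges gives the first bound of Corollary~\ref{cor:moment}. The second follows on taking $m=|\cC|$ when $|\cC|\ge C(\log d)^4$, and is trivial otherwise.

For Corollary~\ref{cor:double}, let $\chi$ be the Legendre symbol, and suppose that the bound fails. Let $\epsilon=\pm1$ be the sign of the double sum. Then fewer than $|\cA||\cB|/2K$ pairs $(a,b)\in\cA\times\cB$ satisfy $\chi(a+b)\ne\epsilon$. By averaging, there is a set $\cA_0\subseteq\cA$ of $K$ elements such that fewer than $|\cB|/2$ of these pairs have $a\in\cA_0$. Thus at least half of the elements of $\cB$ lie in one class with respect to $\cA_0$. Theorem~\ref{thm:main} now gives
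$$
K|\cB|^2\ll q(\log q)^6,
$$
which is impossible if $C_1$ is sufficiently large.

\end{document}
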